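\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title{Bounding the FDP when the competition's labels\\ are also used for training}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known prediction bands for the false discovery proportion (FDP) in target-decoy competition (TDC) assume that the hypotheses are ranked without using their target/decoy labels. Widely used pipelines learn the ranking from those very labels. We present TDC-RT, a finite-sample upper prediction bound on the FDP in the unmodified list of an arbitrary pipeline. It reruns the pipeline with nested blocks of labels hidden, and charges for the decoys whose selection changes. Its validity requires nothing of the pipeline. With independent labels, the bound is optimal to first order as soon as relabelling about $\log m$ of the $m$ hypotheses changes $o(m)$ discoveries, even if the pipeline overfits. If the learned scores are stable at a rate faster than $m^{-1/4}$ and TDC's cutoff is regular, it is also optimal to second order: its margin is asymptotically that of a list fixed before any label was seen.
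\end{abstract}

\section{Introduction}

Suppose we test $m$ null hypotheses and report a list $R$ of discoveries, of which $V(R)$ are true nulls. The false discovery proportion (FDP) is $Q=V(R)/(|R|\vee1)$, and its mean is the false discovery rate (FDR) \cite{bh}. A guarantee on the mean leaves open how many of the discoveries at hand are false. That question calls for an upper prediction bound: a statistic $\bar Q$ with $P(Q>\bar Q)\le\gamma$.

In competition-based testing each hypothesis has a winning score and a label, $L_i=1$ for a target win and $L_i=-1$ for a decoy win. For a true null the odds of a target win are at most a known constant $B$, where $B=1$ with a single decoy. Target-decoy competition (TDC) \cite{elias}, the knockoff filter \cite{bc} and Adaptive SeqStep \cite{lf16} all take the longest top segment of the ranking whose numbers of decoy and target wins satisfy $B(D+1)\le\alpha T$, and report its target wins. We call this rule TDC for every $B$.

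Janson and Su \cite{js} bounded the number of false discoveries in such a segment by a negative binomial variable, and Katsevich and Ramdas \cite{kr} gave the KR band, which covers all segments at once. Ebadi et al.\ \cite{ebadi} introduced the generally tighter standardized and uniform bands (SB and UB) in order to bound the FDP in TDC's list. Li et al.\ \cite{lmg} obtained related bounds through closed testing. All of these results assume that the ranking carries no information on the true null labels.

That assumption excludes many of the lists reported in practice. In mass spectrometry, for example, a post-processor such as Percolator \cite{perc} first trains a classifier to separate targets from decoys, and TDC is applied to the learned scores. The bands can then fail completely. A learner that memorizes the labels puts every target win first, and the bands declare the FDP to be nearly 0 even if all hypotheses are true nulls. Cross-validation removes this bias but does not restore the bands, because each fold is scored using the labels of the others (Lemma \ref{lem:sharp}).

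The existing finite-sample remedies replace the pipeline. AdaPT and Adaptive Knockoffs \cite{adapt,rc} unmask the labels one at a time. RESET \cite{reset} trains on half of the decoys and estimates with the other half, which doubles $B$. For unmodified procedures, Luo et al.\ \cite{lfl} give a conservatively biased estimate of the FDR in variable selection, and Perets and Mannor \cite{pm} bound the FDR of a particular trained mirror statistic under assumed stability conditions. We know of no earlier informative prediction bound on the FDP of an arbitrary pipeline that is trained on the labels.

Our goal is to supply one. We hide blocks of labels, arranged in a binary ``rerun tree'' (RT), and ask the pipeline which hypotheses in each hidden block it would select. The resulting bound, TDC-RT, has the following properties.
\begin{enumerate}
\item It is valid in finite samples for every pipeline and every behavior of the false nulls (Theorem \ref{thm:main}). The same argument carries the KR, SB and UB bands over to trained rankings (Theorem \ref{thm:band}).
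\item When the labels are independent, an observable quantity bounds its excess over any other valid bound (Theorem \ref{thm:oracle}). That quantity is $o_P(m)$ for every pipeline that is insensitive to about $\log m$ changed labels (Corollary \ref{cor:black}).
\item For sufficiently stable learners followed by TDC it equals
\begin{equation}\label{eq:headline}
\bar Q=\alpha+\big(z_\gamma+o_P(1)\big)\sqrt{(1+B)\alpha/|R|},\qquad z_\gamma=\Phi^{-1}(1-\gamma),
\end{equation}
and no valid bound has such an expansion with a smaller constant (Theorems \ref{thm:second} and \ref{thm:tdc}). This covers least squares rescoring with up to $m^{1/2-\delta}$ features (Corollary \ref{cor:ls}).
\end{enumerate}

The main new tool is Lemma \ref{lem:tree}, an exponential inequality whose variance term is measured on the observed data. Its ingredients have precedents. Telescoping over nested partitions was used by Feldman and Vondr\'ak \cite{fv} and by Bousquet et al.\ \cite{bkz} for algorithms that are assumed to be uniformly stable. Wu et al.\ \cite{wu} telescope empirical losses along one chain of data splits. Applying Jensen's inequality across folds goes back at least to Blum et al.\ \cite{bkl}, and exponential martingales that charge only for decoys are due to Katsevich and Ramdas \cite{kr}. Refits with additional folds deleted are used in \cite{cvse} to estimate the variance of cross-validation. The rate $m^{-1/4}$ is familiar from cross-fitting \cite{dml}, where validity depends on it. Here only the tightness of the bound does.

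\section{Upper prediction bounds after training}\label{sec:bounds}

Let $[m]=\{1,\dots,m\}$ and let $N\subset[m]$ be the set of true nulls. Hypothesis $i$ has a label $L_i=\pm1$ and features $X_i$, which comprise its winning score and any side information. Put
\[
p=\frac{B}{1+B},\qquad v=B(1+B),\qquad b=B+\tfrac12 .
\]
We use the standard assumption for competition with side information \cite{reset}.

\begin{Assumption}\label{as:coin}
Given $X=(X_i)_{i\le m}$, $N$, and the labels of the false nulls, the labels of the true nulls are independent, and each equals $1$ with probability at most $p$.
\end{Assumption}

All auxiliary randomness, such as random seeds, is independent of $(X,L,N)$. Let $\cF$ be the $\sigma$-field generated by that randomness together with $X$, $N$ and the labels of the false nulls.

For a region $A\subset[m]$, let $A_+$ be its set of target wins and $D(A)$ its number of decoy wins. Let $V(A)=|A_+\cap N|$, and define
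\[
Z(A)=V(A)-B\,D(A\cap N)=\sum_{i\in A\cap N}\zeta_i,\qquad \zeta_i=\ind{L_i=1}-B\ind{L_i=-1}.
\]
Since $V(A)\le B\,D(A)+Z(A)$, our task is to bound $Z$ on a region that depends on the labels.

\begin{Remark}\label{rem:wlog}
In proving upper bounds on $V$ we may assume that $p_i=P(L_i=1\mid\cF)$ equals $p$ for all $i\in N$. Indeed, keep every true null target win in $N$, and keep each true null decoy win independently with probability $p_i/(B(1-p_i))\le1$. Given the thinned set, its labels are iid with success probability $p$, and the removed hypotheses all have label $-1$. Neither $V$ nor any observable has changed. We assume $p_i=p$ for the rest of this section.
\end{Remark}

\begin{Definition}\label{def:tree}
A rerun tree of depth $h\ge0$ consists of the following sets. Each may depend on $X$ and on the auxiliary randomness, and depends on the labels only as stated.
\begin{itemize}
\item A pilot set $\cP\subset[m]$, possibly empty, and blocks $S_w$ indexed by the binary words $w$ of length $|w|\le h$. The root is $S_\varnothing=[m]\setminus\cP$, and for $|w|<h$ the block $S_w$ is the disjoint union of $S_{w0}$ and $S_{w1}$. These sets use no labels.
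\item For each $w$, a region $A_w\subset S_w$ that uses only the labels outside $S_w$.
\item A reference region $A^{(-1)}\subset S_\varnothing$ that uses only the labels in $\cP$.
\end{itemize}
For $0\le k\le h$ we put $A^{(k)}=\bigcup_{|w|=k}A_w$. We write $K=2^h$ and
\begin{equation}\label{eq:sigma}
\sigma^2=D\big(A^{(h)}\sd A^{(-1)}\big)+\sum_{k=0}^{h-1}2^k\,D\big(A^{(h)}\sd A^{(k)}\big),
\end{equation}
where $\sd$ denotes symmetric difference.
\end{Definition}

There are two natural ways to obtain $A_w$. A \emph{held-out rerun} trains the pipeline on the hypotheses outside $S_w$, and applies the learned score and cutoff to $S_w$. A \emph{relabelled rerun} sets every label in $S_w$ to $1$, runs the pipeline unchanged, and records which members of $S_w$ are reported. Either way, fewer than $2K$ runs are needed.

The deepest reruns see almost all the labels, so we expect $A^{(h)}_+$ to be close to the reported list. We will show that $\sigma^2$ acts as a variance for $Z(A^{(h)})-Z(A^{(-1)})$. We start with a single label.

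\begin{Lemma}\label{lem:coin}
If $P(L_i=1)=p$ and $|c|<1/b$, then
\[
E\exp\Big(c\,\zeta_i-\ind{L_i=-1}\frac{vc^2}{2(1-b|c|)}\Big)\le1 .
\]
\end{Lemma}
\begin{proof}
Let $y(c)=(1+B)e^{-c/2}-Be^{c/2}$. Then $y(0)=1$, $y'(0)=-b$ and $y''=y/4$. So $y$ is convex on the half-line where it is positive, and $y(c)\ge1-bc$ there. In particular, this half-line contains every $c<1/b$.

On it define $\psi(c)=-\log(1+B-Be^c)$, which satisfies $pe^c+(1-p)e^{-\psi(c)}=1$. It therefore suffices to show that $\psi(c)\le Bc+vc^2/(2(1-b|c|))$. We have $\psi(0)=0$, $\psi'(0)=B$, and $\psi''(c)=v/y(c)^2\le v/(1-b|c|)^3$. Integrating twice gives the claim.
\end{proof}

\begin{Lemma}\label{lem:tree}
For every rerun tree and every $|\lambda|<1/(bK)$,
\[
E\exp\Big(\lambda\big[Z(A^{(h)})-Z(A^{(-1)})\big]-\frac{v\lambda^2\sigma^2}{2(1-bK|\lambda|)}\Big)\le1 .
\]
\end{Lemma}
\begin{proof}
We construct a supermartingale along each path from the root to a leaf, and then average the exponents over the paths. Write $g_i^k=\ind{i\in A^{(k)}}$ for $-1\le k\le h$, and $\mu=v\lambda^2/(2(1-bK|\lambda|))$.

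Fix $\omega\in\{0,1\}^h$, and let $\omega|k$ be its prefix of length $k$. The root is partitioned into the layers $\Lambda_\ell=S_{\omega|\ell}\setminus S_{\omega|(\ell+1)}$, $0\le\ell<h$, and $\Lambda_h=S_\omega$. For $i\in S_\varnothing$ define
\[
c_i(\omega)=\sum_{k=0}^h2^k\,\ind{i\in S_{\omega|k}}\,(g_i^k-g_i^{k-1}).
\]
If $i\in\Lambda_\ell$, then only the terms $k\le\ell$ contribute, and
\[
c_i(\omega)=2^\ell g_i^\ell-\sum_{k=0}^{\ell-1}2^kg_i^k-g_i^{-1}\in[-K,K].
\]
Moreover, for $0\le k\le\ell$ we have $g_i^k=\ind{i\in A_{\omega|k}}$, which uses no label in $S_{\omega|k}\supset S_{\omega|\ell}$. Hence $c_i(\omega)$ is determined by $\cF$ and the labels in $\cP\cup\Lambda_0\cup\dots\cup\Lambda_{\ell-1}$. Given this information, the true null labels in $\Lambda_\ell$ are still iid. Applying Lemma \ref{lem:coin} conditionally to the layers $\ell=h,h-1,\dots,0$ in turn, we get $Ee^{Y_\omega}\le1$, where
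\[
Y_\omega=\sum_{i\in N\cap S_\varnothing}\Big(\lambda c_i(\omega)\zeta_i-\mu\,\ind{L_i=-1}\,c_i(\omega)^2\Big).
\]

Let $\langle\cdot\rangle$ denote the average over the $K$ words $\omega$. A given $i\in S_\varnothing$ lies in $S_{\omega|k}$ for a fraction $2^{-k}$ of them, and these sets of words decrease with $k$. Therefore $\langle c_i\rangle=g_i^h-g_i^{-1}$, and
\begin{align*}
\langle c_i^2\rangle&=\sum_{k,k'=0}^h2^{k\wedge k'}(g_i^k-g_i^{k-1})(g_i^{k'}-g_i^{k'-1})\\
&=(g_i^h-g_i^{-1})^2+\sum_{j=0}^{h-1}2^j(g_i^h-g_i^j)^2 ,
\end{align*}
where the second line uses $2^{k\wedge k'}=1+\sum_{j\ge0}2^j\ind{k>j}\ind{k'>j}$. Summing the last expression over all decoy wins gives $\sigma^2$, so its sum over the true null decoy wins is at most $\sigma^2$. It follows that
\[
\langle Y\rangle\ge\lambda\big[Z(A^{(h)})-Z(A^{(-1)})\big]-\mu\sigma^2 .
\]
By Jensen's inequality $Ee^{\langle Y\rangle}\le\langle Ee^{Y}\rangle\le1$.
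\end{proof}

To remove the tuning parameter $\lambda$, define the correction
\begin{equation}\label{eq:E}
\cE_\gamma=\sqrt{2^{j+1}vx_j}+bKx_j,\qquad j=\lceil\log_2(\sigma^2\vee1)\rceil,\quad x_j=\log\frac{(j+1)(j+2)}{\gamma}.
\end{equation}
Note that $\sigma^2\le Km$. So if $K\le m$ and $1/\gamma=O(\log m)$, then
\begin{equation}\label{eq:Eorder}
\cE_\gamma=O\big(\sigma\sqrt{\log\log m}+K\log\log m\big).
\end{equation}

\begin{Corollary}\label{cor:tail}
Each of $Z(A^{(h)})-Z(A^{(-1)})$ and its negative exceeds $\cE_\gamma$ with probability at most $\gamma$.
\end{Corollary}
\begin{proof}
For each integer $j\ge0$ let $\lambda_j=1/\big(bK+\sqrt{2^jv/(2x_j)}\big)$. Since $\sum_je^{-x_j}=\gamma$, Lemma \ref{lem:tree} and Markov's inequality show that, with probability at least $1-\gamma$,
\[
Z(A^{(h)})-Z(A^{(-1)})\le\frac{x_j}{\lambda_j}+\frac{v\lambda_j\sigma^2}{2(1-bK\lambda_j)}\qquad\text{for all }j .
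\]
When $\sigma^2\le2^j$ the right side is at most $\sqrt{2^{j+1}vx_j}+bKx_j$. For the negative, use $-\lambda_j$.
\end{proof}

The reference region does not depend on its own labels, so the negative binomial argument of \cite{js,ebadi} applies to it. In a sequence of iid Bernoulli($p$) trials, let $U_d$ be the number of successes before the $d$th failure. For a sequence $(\xi_d)_{d\ge1}$ define the margin
\begin{equation}\label{eq:M}
M(d)=\max_{0\le e\le d}\,(\xi_{e+1}-Be).
\end{equation}

\begin{Lemma}\label{lem:ref}
If each $\xi_d$ is the $1-\gamma_0$ quantile of $U_d$, then $Z(A^{(-1)})\le M(D(A^{(-1)}))$ with probability at least $1-\gamma_0$.
\end{Lemma}
\begin{proof}
Condition on $\cF$ and the pilot labels. This fixes $A^{(-1)}\cap N$, and we regard its $n$ labels as the first $n$ trials. Let $F$ be the number of failures among them. If $n-F\le\xi_{F+1}$, then $Z(A^{(-1)})\le\xi_{F+1}-BF\le M(D(A^{(-1)}))$.

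Let $d$ be the largest integer in $[0,n]$ with $n-d>\xi_{d+1}$; if there is none, we are done. On the event $n-F>\xi_{F+1}$ we have $F\le d$, and hence $U_{d+1}\ge n-F\ge n-d>\xi_{d+1}$. This has probability at most $\gamma_0$.
\end{proof}

We can now define TDC-RT.

\begin{Theorem}\label{thm:main}
Suppose Assumption \ref{as:coin} holds. Take any rerun tree, let $\gamma=\gamma_0+\gamma_1$, and let $M$ be as in Lemma \ref{lem:ref}. With probability at least $1-\gamma$, every set $R$ of target wins satisfies
\begin{equation}\label{eq:main}
V(R)\le\bar V(R):=|R\setminus A^{(h)}|+B\,D(A^{(h)})+M\big(D(A^{(-1)})\big)+\cE_{\gamma_1}.
\end{equation}
If we choose $A^{(-1)}=\emptyset$, we may take $M=0$ and $\gamma_0=0$.
\end{Theorem}
\begin{proof}
We have $V(R)\le|R\setminus A^{(h)}|+V(A^{(h)})$ and
\[
V(A^{(h)})\le B\,D(A^{(h)})+Z(A^{(-1)})+\big[Z(A^{(h)})-Z(A^{(-1)})\big].
\]
Apply Lemma \ref{lem:ref} and Corollary \ref{cor:tail} to the last two terms. For the final statement, note that $Z(\emptyset)=0$.
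\end{proof}

In particular, $\bar Q=\bar V(R)/(|R|\vee1)$ is a $1-\gamma$ upper prediction bound on the FDP in the pipeline's own list, however that list was produced. An erratic pipeline makes the bound large, but cannot make it invalid.

\section{Setting the depth $h$}\label{sec:depth}

A deeper tree tends to reduce $|R\setminus A^{(h)}|$ and to increase the correction. The depth need not be fixed in advance. If $\gamma_1$ is replaced by $\gamma_1/((h+1)(h+2))$ at depth $h$, a union bound makes \eqref{eq:main} hold at all depths together. One can then add levels until the bound stops improving.

To see the trade-off, take $A^{(-1)}=\emptyset$ and suppose that, for some $0<a\le1$, the observed counts satisfy
\begin{equation}\label{eq:profile}
D(A^{(h)}\sd A^{(k)})\le Cm2^{-ak}\quad(0\le k<h),\qquad|R\sd A^{(h)}_+|\le Cm2^{-ah}.
\end{equation}
For $a<1$ we get $\sigma^2=O(mK^{1-a})$. With $K\asymp m^{1/(1+a)}$, the bound then exceeds the scaled decoy count $B\,D(A^{(h)})$ by $O(m^{1/(1+a)}\log\log m)$. For $a=1$ the excess is $\sqrt m$ up to logarithms. The intermediate levels matter here: the crude estimate $\sigma^2\le Km$ would give only $m^{2/3}$ for $a=1$.

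The weights $2^k$ in \eqref{eq:sigma} are of the right order. We show this with a parity rule, a device also used to study the variance of cross-validation \cite{cvvar}.

\begin{Lemma}\label{lem:sharp}
Let $B=1$, let $n$ be odd, and suppose that each block of depth $h\ge1$ contains $n$ designated true nulls with fair labels. There are reruns for which $|A^{(h)}|\le Kn$ and
\[
P\big(Z(A^{(h)})\ge K\sqrt n/8\ge\sigma/8\big)\ge\tfrac12-19/K .
\]
\end{Lemma}
\begin{proof}
Take $A^{(k)}=\emptyset$ for $k<h$. For $|w|=h$, let $Y_w$ be the sum of the designated labels in $S_w$. Let $A_w$ be the designated set if $\prod_{w'\ne w}Y_{w'}>0$, and empty otherwise. Then $\sigma^2=K\,D(A^{(h)})\le K^2n$.

With probability $1/2$ the product of all the $Y_w$ is positive, and in that case $Z(A^{(h)})=\sum_w(Y_w\vee0)$. Unconditionally, the terms $Y_w\vee0$ are independent with variance at most $n/2$. Their mean is at least $\sqrt{n/12}$, because $E|Y_w|\ge(EY_w^2)^{3/2}/(EY_w^4)^{1/2}\ge\sqrt{n/3}$. By Chebyshev's inequality their sum is below $K\sqrt n/8$ with probability at most $19/K$.
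\end{proof}

Thus $K$-fold cross-validation can inflate the usual margin, which is of order $\sqrt{Kn}$, by a factor of order $\sqrt K$. With $n=1$, $K\asymp m^{1/(1+a)}$ and $R=A^{(h)}_+$, the example satisfies \eqref{eq:profile}. So \eqref{eq:profile} alone cannot justify a correction of smaller order than $m^{1/(1+a)}$.

\section{Bands and interpolation}\label{sec:bands}

A rerun usually returns scores, and hence a region for every threshold. Let $\cT$ be a fixed finite set of thresholds, and suppose that we have a rerun tree for each $t\in\cT$, all with the same pilot. Let $(\xi_d)$ be any band with $P(\exists d:U_d>\xi_d)\le\gamma_0$. Examples are the KR band and the SB and UB bands of \cite{ebadi}, with $\xi_d=\infty$ where they are undefined. Define $M$ by \eqref{eq:M}, and let $\bar V_t$ be the right side of \eqref{eq:main} for the $t$th tree, with $\gamma_1/|\cT|$ in place of $\gamma_1$.

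\begin{Theorem}\label{thm:band}
Suppose Assumption \ref{as:coin} holds and the reference regions $A_t^{(-1)}$ are nested. With probability at least $1-\gamma_0-\gamma_1$, every set $R$ of target wins satisfies $V(R)\le\min_{t\in\cT}\bar V_t(R)$.
\end{Theorem}
\begin{proof}
Apply Remark \ref{rem:wlog}, and condition on $\cF$ and the pilot labels. Order the true nulls outside $\cP$ so that each $A_t^{(-1)}\cap N$ is an initial segment, and regard their labels as the first trials. If the $t$th segment has $F_t$ failures, then $V(A_t^{(-1)})\le U_{F_t+1}$. Hence, with probability at least $1-\gamma_0$, we have $Z(A_t^{(-1)})\le M(D(A_t^{(-1)}))$ for all $t$. Apply Corollary \ref{cor:tail} to each tree and finish as in Theorem \ref{thm:main}.
\end{proof}

The minimum over $t$ is the interpolation step of \cite{bnr,ghs}. As a consequence, reporting any list with $\min_t\bar V_t(R)\le\alpha|R|$, such as the longest qualifying top segment of the trained ranking, guarantees $P(Q>\alpha)\le\gamma_0+\gamma_1$.

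\section{Comparative analysis}\label{sec:compare}

From here on $R$ is the pipeline's list, a function of $X$, $L$ and auxiliary randomness, and $\bar V=\bar V(R)$. We call a statistic $\bar V'$ \emph{valid at level $\gamma$} if $P(V(R)>\bar V')\le\gamma$ whenever Assumption \ref{as:coin} holds. Such a competitor may know the pipeline completely and use unlimited computation. The comparisons use one more assumption, which our validity results do not need.

\begin{Assumption}\label{as:ind}
Given $X$, the labels are independent and $P(L_i=1\mid X)\ge p$.
\end{Assumption}

This holds in the usual two-group mixture models, where true nulls win with probability $p$ and false nulls win at least as often.

\begin{Lemma}\label{lem:star}
Under Assumption \ref{as:ind} there is a random set $N^*$, containing every decoy win, such that $(X,L,N^*)$ satisfies Assumption \ref{as:coin} with success probability exactly $p$.
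\end{Lemma}
\begin{proof}
Let $\pi_i=P(L_i=-1\mid X)$. Put each decoy win in $N^*$, and add each target win independently with probability $B\pi_i/(1-\pi_i)\le1$. Given $X$ and $N^*$, the labels in $N^*$ are independent with odds $B\pi_i:\pi_i$, and all other labels equal $1$.
\end{proof}

Write $V^*=|R\cap N^*|$. The data cannot distinguish $N^*$ from the actual set of true nulls, so every valid bound must cover $V^*$.

\subsection{Finite-sample comparison with every valid bound}

\begin{Theorem}\label{thm:oracle}
Suppose Assumption \ref{as:ind} holds, and take $A^{(-1)}=\emptyset$, $M=0$ and $\gamma_1=\gamma$. For every $\bar V'$ that is valid at level $\gamma$ and every $\epsilon\in(0,1)$,
\[
P\Big(\bar V>\bar V'+|R\sd A^{(h)}_+|+\cE_\gamma+\cE_\epsilon\Big)\le\gamma+\epsilon .
\]
With $V^*$ in place of $\bar V'$, the probability is at most $\epsilon$.
\end{Theorem}
\begin{proof}
Let $N^*$ be the set of true nulls. Since it contains all decoy wins, $V(A^{(h)})=B\,D(A^{(h)})+Z(A^{(h)})$. By Corollary \ref{cor:tail}, with probability at least $1-\epsilon$,
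\[
V^*\ge V(A^{(h)})-|A^{(h)}_+\setminus R|\ge B\,D(A^{(h)})-\cE_\epsilon-|A^{(h)}_+\setminus R| .
\]
Subtracting this from the definition of $\bar V$ proves the second claim. The first follows because $P(V^*>\bar V')\le\gamma$.
\end{proof}

\subsection{Black-box pipelines}

In the \emph{random tree}, each hypothesis joins the pilot with probability $n_0/m$, and otherwise joins a uniformly chosen leaf. These choices are independent of one another, of the data, and of the pipeline's seed.

Let $R^\varepsilon$ be the list that the pipeline reports, with the same seed, after each label is independently overwritten by $1$ with probability $\varepsilon$. Define the sensitivity $\mathcal S(\varepsilon)=E|R\sd R^\varepsilon_+|$, where the subscript refers to the original labels.

\begin{Corollary}\label{cor:black}
In Theorem \ref{thm:oracle}, use the random tree with $n_0=0$ and relabelled reruns with the pipeline's original seed. Suppose that, as $m\to\infty$,
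\[
K=o(m/\log\log m)\qquad\text{and}\qquad\mathcal S(1/K)=o(m).
\]
Then $\bar V\le V^*+o_P(m)$. For every $\bar V'$ that is valid at level $\gamma$ and every $\epsilon>0$,
\[
\limsup_{m\to\infty} P(\bar V>\bar V'+\epsilon m)\le\gamma .
\]
\end{Corollary}
\begin{proof}
Fix the data and the seed, and let $i$ be a target win. In the rerun for the leaf that contains $i$, each other label is overwritten independently with probability $1/K$, and overwriting $L_i$ has no effect. So $\ind{i\in A^{(h)}}$ has the same distribution as $\ind{i\in R^{1/K}}$. Summing over $i$ gives $E|R\sd A^{(h)}_+|=\mathcal S(1/K)=o(m)$. By \eqref{eq:Eorder} and $\sigma^2\le Km$, the correction at any fixed level is $o(m)$. Now apply Theorem \ref{thm:oracle}.
\end{proof}

With $K\asymp m/\log m$, the condition asks only that relabelling about $\log m$ random hypotheses should change $o(m)$ discoveries on average. A more stable pipeline needs far fewer reruns. The condition does not limit how strongly a hypothesis' own label affects its selection, so it allows overfitting. For the memorizing learner of the introduction, which reports every target win, $\mathcal S=0$ and $A^{(h)}=[m]$. The bound then correctly counts all the decoy wins.

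\subsection{Comparison with a prespecified list}

For a region that is chosen without the labels and contains $D$ decoy wins, Lemma \ref{lem:ref} gives the bound $BD+M(D)$, which is approximately $BD+z_\gamma\sqrt{vD}$. The next theorem gives an observable condition under which a trained list attains this benchmark.

\begin{Theorem}\label{thm:second}
Consider a sequence of problems with fixed $\gamma<1/2$, $\gamma_1\to0$ and $\gamma_0=\gamma-\gamma_1$. Write $D=D(A^{(h)})$. Suppose that $D\to\infty$ in probability and
\begin{equation}\label{eq:small}
|R\sd A^{(h)}_+|+\cE_{\gamma_1}=o_P(\sqrt D).
\end{equation}
Then $\bar V=BD+(z_\gamma+o_P(1))\sqrt{vD}$. If Assumption \ref{as:ind} holds as well, then $P(V^*>\bar V)\to\gamma$, and for every $\bar V'$ that is valid at level $\gamma$ and every $\epsilon>0$,
\[
\limsup P\big(\bar V'\le\bar V-\epsilon\sqrt{vD}\big)\le\gamma+\Phi(z_\gamma-\epsilon)<1 .
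\]
\end{Theorem}
\begin{proof}
By \eqref{eq:E} and \eqref{eq:small}, $\sigma^2=o_P(D)$. Since $|D(A^{(-1)})-D|\le\sigma^2$, we get $D(A^{(-1)})/D\to1$ in probability. The variable $U_d$ is a sum of $d$ iid terms with mean $B$ and variance $v$. So for a fixed $\gamma_0<1/2$, the central limit theorem gives $M(d)/\sqrt{vd}\to z_{\gamma_0}$. As $M$ is monotone in $\gamma_0$, the limit is $z_\gamma$ when $\gamma_0\to\gamma$. The expansion now follows from \eqref{eq:main}.

For the rest, let $N^*$ be the set of true nulls. By \eqref{eq:small} and both tails of Corollary \ref{cor:tail},
\[
V^*=BD+Z(A^{(h)})+o_P(\sqrt D)=BD+Z(A^{(-1)})+o_P(\sqrt D).
\]
Given $\cF$ and the pilot labels, $Z(A^{(-1)})$ is a sum of $n=|A^{(-1)}\cap N^*|$ iid terms with mean $0$ and variance $B$. Here $n\ge D(A^{(-1)})\to\infty$ in probability, and so $D(A^{(-1)})/n\to1/(1+B)$. Thus $Bn/(vD)\to1$, and $(V^*-BD)/\sqrt{vD}$ is asymptotically standard normal. This gives $P(V^*>\bar V)\to\gamma$. Finally,
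\[
P\big(\bar V'\le\bar V-\epsilon\sqrt{vD}\big)\le P(V^*>\bar V')+P\big(V^*\le\bar V-\epsilon\sqrt{vD}\big),
\]
and the last term tends to $\Phi(z_\gamma-\epsilon)$.
\end{proof}

\subsection{Bounding TDC's FDP after rescoring}\label{sec:rescoring}

We next verify \eqref{eq:small} for pipelines that learn scores $s_1,\dots,s_m$ from all the data and then apply TDC at a fixed level $\alpha\in(0,1)$. Let
\[
\eta_i=B\ind{L_i=-1}-\alpha\ind{L_i=1},\qquad H(t)=\sum_{i=1}^m\eta_i\ind{s_i\ge t},\qquad\hat t=\inf\{t:H(t)\le-B\}.
\]
TDC selects the region $\hat A=\{i:s_i>\hat t\,\}$ and reports $R=\hat A_+$.

We use the random tree with held-out reruns. Rerun $w$ trains on $I_w=[m]\setminus S_w$ and gives every hypothesis a score $s_i^w$. It defines $H_w$ and $\hat t_w$ as above, with its own scores and with the sum restricted to $I_w$, and returns $A_w=\{i\in S_w:s_i^w>\hat t_w\}$. The reference region is $A^{(-1)}=A_\varnothing$.

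Let $r$, $r_0$ and $u$ be deterministic sequences with $r\ge\sqrt{\log m/m}$, $r_0\ge\sqrt{\log m/n_0}$ and $u\ge\log m$. We assume that there are constants $C,c,\kappa>0$ for which the following hold with probability tending to one.
\begin{itemize}
\item[(S1)] Every interval $J$ contains at most $C(m|J|+u)$ of the scores $s_i$.
\item[(S2)] The cutoff $\hat t$ is finite, $H(\hat t-x)\ge cm(x\wedge\kappa)-Cu$ for $x>0$, and $H(\hat t+x)\le-cmx+Cu$ for $0<x\le\kappa$.
\item[(S3)] $\max_i|s_i^w-s_i|\le C(r2^{-|w|/2}+u/m)$ for $1\le|w|\le h$, and $\max_i|s_i^\varnothing-s_i|\le Cr_0$.
\end{itemize}
Condition (S1) says that the scores do not pile up, and (S2) says that the estimated FDR crosses $\alpha$ with a nonzero slope. In (S3), $r$ plays the role of the learner's estimation error: removing a fraction $\varepsilon$ of the training data moves the scores by about $r\sqrt\varepsilon$.

\begin{Lemma}\label{lem:counts}
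Suppose (S1)--(S3) hold with $r,r_0,u/m\to0$ and $K\le m$. There is a constant $C'$ such that, with probability tending to one,
\[
\big|(A^{(k)}\sd\hat A)\setminus\cP\big|\le
\begin{cases}C'(mr_0+u)&k=0,\\ C'(mr2^{-k/2}+u)&1\le k\le h.\end{cases}
\]
\end{Lemma}
The proof is in Supplementary Section \ref{sup:counts}.

\begin{Theorem}\label{thm:tdc}
Fix $\gamma<1/2$, and let $\gamma_1=\gamma/\log m$ and $\gamma_0=\gamma-\gamma_1$. Suppose (S1)--(S3) hold and, for some $\delta>0$,
\[
r=O(m^{-1/4-\delta}),\qquad r_0=O(m^{-\delta}),\qquad u+n_0+K=O(m^{1/2-\delta}),\qquad mr^2=o(K).
\]
Then the hypotheses of Theorem \ref{thm:second} hold, and $\bar Q$ satisfies \eqref{eq:headline}.
\end{Theorem}
\begin{proof}
By (S2), $\alpha|R|\ge-H(\hat t+\kappa)\ge c\kappa m-Cu$, so $|R|$ is of order $m$. The quantity $B\,D(\hat A)-\alpha|R|$ is the right limit of $H$ at $\hat t$. It is negative by the definition of $\hat t$, and it is at least $-O(u)$ by (S1) and (S2). So $B\,D(\hat A)=\alpha|R|+O_P(u)$.

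Since $|\cP|=O_P(n_0)$, Lemma \ref{lem:counts} gives
\begin{align*}
|A^{(h)}\sd\hat A|&=O_P\big(n_0+mr/\sqrt K+u\big)=o_P(\sqrt m),\\
\sigma^2&=O_P\big(mr_0+mr\sqrt K+Ku\big)=O_P(m^{1-\delta}).
\end{align*}
Hence $BD=\alpha|R|+o_P(\sqrt m)$, and $\cE_{\gamma_1}=o_P(\sqrt m)$ by \eqref{eq:Eorder}. This proves \eqref{eq:small}. Substituting $vD=(1+B)\alpha|R|(1+o_P(1))$ in Theorem \ref{thm:second} and dividing by $|R|$ gives \eqref{eq:headline}.
\end{proof}

\subsection{Linear rescoring}\label{sec:ls}

As a concrete case, let the pairs $(X_i,L_i)$ be iid with $X_i\in\mathbb R^q$, where $q$ may grow with $m$. Let the scores be the fitted values from the least squares regression of the labels on the features. These do not change under an invertible linear map of the features, so we take $EX_1X_1^\top$ to be the identity. Put $\beta^*=E[L_1X_1]$ and $G_\beta(t)=E[\eta_1\ind{\beta^\top X_1\ge t}]$. We assume the following, with constants that do not depend on $m$.
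\begin{itemize}
\item[(L1)] $P(|y^\top X_1|>t)\le2e^{-ct^2}$ for all unit vectors $y$ and all $t>0$.
\item[(L2)] If $\|\beta-\beta^*\|\le\kappa$, then $\beta^\top X_1$ has density at most $C$, and $G_\beta$ has a zero $\tau_\beta$ such that
\begin{align*}
G_\beta(s)-G_\beta(t)&\ge c(t-s)&&\text{for }\tau_\beta-2\kappa\le s<t\le\tau_\beta+2\kappa,\\
G_\beta(t)&\ge c\kappa&&\text{for }t\le\tau_\beta-2\kappa .
\end{align*}
\end{itemize}

\begin{Corollary}\label{cor:ls}
Suppose (L1) and (L2) hold and $q=O(m^{1/2-\delta})$ for some $\delta\in(0,1/2]$. Take $n_0=m^{1/2-\delta/2}$, $K\asymp q\log^7m$, and the levels of Theorem \ref{thm:tdc}. Then the conclusions of Theorem \ref{thm:tdc} hold.
\end{Corollary}

The proof is in Supplementary Section \ref{sup:ls}. The margin for $V$ is of order $\sqrt m$, with no factor that depends on $q$. By contrast, the usual uniform deviation bound over all linear scores is of order $\sqrt{qm}$. With a single decoy, the factor under the root in \eqref{eq:headline} is $2$. Setting aside half of the decoys for training doubles $B$, and so raises the corresponding factor to $3$.

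\section{Discussion}

Decoys that were used to train a score can still be used to bound the FDP. TDC-RT does this under the same assumption on the labels as the methods that mask or split them, and it leaves the reported list as it is. The stability of the pipeline is measured rather than assumed. For stable learners, training has no asymptotic effect on the margin.

The results have three limitations. First, Assumption \ref{as:coin} must hold for the features given to the pipeline. Reruns cannot repair features that already distinguish true null targets from decoys, nor dependence among the true null labels. Second, \eqref{eq:headline} is asymptotic, and we have run no numerical experiments. The correction \eqref{eq:E} may be substantial when there are few decoy wins. Third, we verified (S1)--(S3) for least squares only. Theorem \ref{thm:main} applies to iterative tools such as Percolator, but its tightness for them has to be read from their observed counts.

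Lemma \ref{lem:sharp} shows that those counts alone cannot support a much smaller correction. It remains open whether a different design of reruns can give a margin of order $\sqrt m$ for learners that converge more slowly than $m^{-1/4}$.

\section{Supplementary Material}

\begin{center}\small
\begin{tabular}{lp{4.4in}}
\hline
Notation & Definition\\
\hline
$B,p$ & bounds on the odds and the probability of a true null target win\\
$A_+,\ D(A)$ & the target wins in $A$, and the number of its decoy wins\\
$V(A)$ & the number of true null target wins in $A$\\
$Z(A)$ & $V(A)-B\,D(A\cap N)$\\
$\cP,\ S_w,\ I_w$ & the pilot, a hidden block, and the block's complement\\
$A^{(k)},\ A^{(-1)}$ & the region selected at depth $k$, and the reference region\\
$K$ & the number of leaves, $2^h$\\
$\sigma^2,\ \cE_\gamma$ & the weighted count of changed decoys \eqref{eq:sigma}, and the correction \eqref{eq:E}\\
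$M$ & the negative binomial margin \eqref{eq:M}\\
$V^*$ & the number of false discoveries when the true nulls are $N^*$\\
\hline
\end{tabular}
\end{center}

Below, $x\lesssim y$ means that $x\le C''y$ for a constant $C''$ that does not depend on $m$, $w$ or $i$.

\subsection{The procedure in algorithmic format}

\noindent\textbf{TDC-RT.} \emph{Input:} a pipeline, the features and labels, $B$, levels $\gamma_0$ and $\gamma_1$, a depth $h$, and an expected pilot size $n_0$. \emph{Output:} a $1-\gamma_0-\gamma_1$ upper prediction bound on the FDP in the pipeline's list.
\begin{enumerate}
\item Run the pipeline on all the data to obtain $R$.
\item Draw the random tree.
\item For each word $w$ with $|w|\le h$, obtain $A_w$ from a held-out or a relabelled rerun. Every step of the pipeline that uses labels must be repeated.
\item Set $A^{(-1)}=A_\varnothing$. Alternatively, choose in advance to set $A^{(-1)}=\emptyset$, $M=0$ and $\gamma_0=0$.
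\item Compute $\sigma^2$ from \eqref{eq:sigma}, $\cE_{\gamma_1}$ from \eqref{eq:E}, and $\bar V(R)$ from \eqref{eq:main}.
\item Return $\big(\bar V(R)/(|R|\vee1)\big)\wedge1$.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:counts}}\label{sup:counts}

Condition on the data and on the original run. For each $w$, the indicators $\ind{i\in I_w}$ are iid Bernoulli($\theta_w$). Here $\theta_\varnothing=n_0/m$, and $\theta_w\ge1-2^{-|w|}$ otherwise. There are at most $m+1$ sets of the form $\{i:s_i\ge t\}$ or $\{i:s_i>t\}$, and fewer than $2m$ words. By Bernstein's inequality and a union bound, with probability tending to one,
\begin{equation}\label{eq:sample}
\Big|\sum_{i\in E\cap I_w}a_i-\theta_w\sum_{i\in E}a_i\Big|\lesssim e_w:=\sqrt{m\theta_w(1-\theta_w)\log m}+\log m
\end{equation}
for all these sets $E$, all $w$, and both $a_i=1$ and $a_i=\eta_i$. We work on the event where \eqref{eq:sample} and (S1)--(S3) hold.

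Put $\rho_\varnothing=r_0+u/m$, and $\rho_w=r2^{-|w|/2}+u/m$ for $|w|\ge1$. The lower bounds on $r$, $r_0$ and $u$ imply that $1\lesssim e_w\lesssim\theta_wm\rho_w$. By (S3), $\ind{s_i^w\ge t}$ and $\ind{s_i\ge t}$ can differ only if $|s_i-t|\le C\rho_w$. By (S1) and \eqref{eq:sample}, the number of such $i$ in $I_w$ is $\lesssim\theta_wm\rho_w$. Using \eqref{eq:sample} once more, now with $a_i=\eta_i$, we obtain
\[
\sup_t|H_w(t)-\theta_wH(t)|\lesssim\theta_wm\rho_w .
\]

Let $x_w=C_1\rho_w$, where $C_1$ is a sufficiently large constant. For large $m$ we have $x_w\le\kappa$ for all $w$. The last display and (S2) then give $H_w(t)>0$ for all $t\le\hat t-x_w$, and $H_w(\hat t+x_w)\le-B$. Therefore $|\hat t_w-\hat t\,|\le x_w$.

It follows that $A_w$ and $\hat A$ agree on every $i\in S_w$ with $|s_i-\hat t\,|>(C+C_1)\rho_w$. The blocks of depth $k$ partition $[m]\setminus\cP$ and share the same $\rho_w$. So the scores of all the disagreements at depth $k$ lie in one interval of length $2(C+C_1)\rho_w$, and by (S1) their number is $\lesssim m\rho_w$. \qed

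\subsection{Proof of Corollary \ref{cor:ls}}\label{sup:ls}

We verify (S1)--(S3) with
\[
r=\sqrt{q/m}\,\log^3m,\qquad r_0=\sqrt{q/n_0}\,\log^3m,\qquad u=q\log^3m .
\]
These satisfy the rate conditions of Theorem \ref{thm:tdc} with $\delta/5$ in place of $\delta$.

\emph{Condition (S3).} For $I\subset[m]$ let $\Gamma_I=\sum_{j\in I}X_jX_j^\top$, and let $\beta_I$ be the least squares coefficient fitted on $I$. For $I\subset J$, the normal equations give
\begin{equation}\label{eq:update}
\beta_J-\beta_I=\Gamma_J^{-1}\sum_{j\in J\setminus I}X_j(L_j-X_j^\top\beta_I).
\end{equation}
With probability tending to one, $|\cP|\ge n_0/2$, and for $|w|\ge1$ we have $|I_w|\ge m/3$ and $|S_w|\le2m2^{-|w|}$. Condition on such a tree. Consider the sets $[m]$, $I_w$ and $S_w$, and the sets obtained from them by deleting one element. There are $O(m^2)$ of these. With probability tending to one, the following hold for all of them and for all $i$ and $w$.
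\begin{itemize}
\item[(a)] $\|X_i\|^2\lesssim q\log m$. This is (L1) applied to each coordinate.
\item[(b)] $\|\Gamma_I\|\lesssim|I|+q+\log m$, and $\|\Gamma_I^{-1}\|\le2/|I|$ once $|I|/(q+\log m)$ exceeds a constant. Indeed, by \cite[Theorem 4.6.1]{ver}, the singular values of an $n\times q$ matrix with independent isotropic sub-Gaussian rows are within $O(\sqrt q+t)$ of $\sqrt n$ with probability at least $1-2e^{-t^2}$. (Multiplying the rows by independent random signs centers them without changing $\Gamma_I$.)
\item[(c)] $\big\|\sum_{j\in I}X_j(L_j-X_j^\top\beta^*)\big\|\lesssim\sqrt{|I|q}\,\log m$. Since $\|\beta^*\|\le1$, each coordinate is a sum of iid centered sub-exponential variables, and Bernstein's inequality applies.
\item[(d)] $|X_i^\top y|\lesssim\|y\|\sqrt{\log m}$ when $y$ is $\beta_{[m]\setminus i}$, $\beta_{I_w\setminus i}$ or their difference. These vectors are independent of $X_i$, so this follows from (L1).
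\end{itemize}

Let $I$ be $[m]$ or some $I_w$. By (b) and (c), both $\beta_I$ and $\beta_{I\setminus i}$ are within $O(\sqrt{q/|I|}\log m)$ of $\beta^*$. By \eqref{eq:update}, (a), (b) and (d),
\begin{equation}\label{eq:self}
|X_i^\top(\beta_I-\beta_{I\setminus i})|\lesssim\frac{q\log^{3/2}m}{|I|}.
\end{equation}
For $|w|=k\ge1$, we get from \eqref{eq:update}, (b) and (c) that
\begin{align*}
\|\beta_{[m]\setminus i}-\beta_{I_w\setminus i}\|
&\lesssim\frac{\log m}{m}\Big(\sqrt{|S_w|q}+(|S_w|+q+\log m)\sqrt{q/m}\Big)\\
&\lesssim2^{-k/2}\sqrt{q/m}\,\log m+\frac{q\log^2m}{m}.
\end{align*}
For the root, the same norm is $\lesssim\sqrt{q/n_0}\log m$ by the triangle inequality. Combining these bounds with (d), and with \eqref{eq:self} for $I=[m]$ and $I=I_w$, proves (S3).

\emph{Conditions (S1) and (S2).} Consider the sets $E=\{(x,l):\beta^\top x\in J,\ l\in\Lambda\}$, where $\beta\in\mathbb R^q$, $J$ is an interval and $\Lambda\subset\{\pm1\}$. They form a class of VC dimension $O(q)$. The Vapnik--Chervonenkis relative deviation inequalities \cite[Theorem 5.1]{bbl} imply that, for each fixed $\epsilon>0$, with probability tending to one all these sets satisfy
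\begin{equation}\label{eq:vc}
\big|\#\{i:(X_i,L_i)\in E\}-mP(E)\big|\le\epsilon mP(E)+C_\epsilon\,q\log m .
\end{equation}
Let $\beta=\beta_{[m]}$, which is within $\kappa$ of $\beta^*$ with probability tending to one. The density bound in (L2) and \eqref{eq:vc} give (S1). For a small enough $\epsilon$ they also give
\begin{equation}\label{eq:slope}
H(s)-H(t)\ge\tfrac c2m(t-s)-u\qquad\text{for }\tau_\beta-2\kappa\le s<t\le\tau_\beta+2\kappa .
\end{equation}

Since $\epsilon$ is arbitrary, $\sup_t|H(t)/m-G_\beta(t)|\to0$ in probability. By (L2), $G_\beta(\tau_\beta-x)\ge c(x\wedge\kappa)$ for $x>0$, and $G_\beta(\tau_\beta+x)\le-cx$ for $0<x\le2\kappa$. Hence $\hat t-\tau_\beta\to0$ in probability. It follows that, with probability tending to one, $|\hat t-\tau_\beta|\le\kappa/2$ and $H(\hat t-x)\ge c\kappa m/4$ for all $x>\kappa$.

Finally, $H$ is a left-continuous step function, so $H(\hat t)>-B$, while $H\le-B$ just to the right of $\hat t$. For $0<x\le\kappa$, \eqref{eq:slope} now gives
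\[
H(\hat t-x)\ge\tfrac c2mx-u-B,\qquad H(\hat t+x)\le-\tfrac c2mx+u .
\]
This proves (S2), with $c/4$ in place of $c$. \qed

\end{document}
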